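\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bG}{\mathbf G}
\newcommand{\ga}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the flat restriction bound for $SL_3$ Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

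\begin{document}

\begin{abstract}
We give a short proof of Marshall's power saving for the $L^2$ norm of an $SL_3$ Hecke-Maass form along a maximal flat. The proof uses no asymptotics for spherical functions, and raises the saving from $1/12000$ to $1/56$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $X$ be a congruence quotient of $S = SL_3(\R)/SO(3)$ attached to a central simple algebra of degree 3 over $\Q$, as defined in Section \ref{sec2}. The algebra may be split, so $X$ need not be compact. Fix compact sets $\Omega \subseteq X$ and $B^* \subset \ga^*$, the second consisting of regular elements. We consider an $L^2$-normalised Hecke-Maass cusp form $\psi$ on $X$ with spectral parameter $t\lambda$, where $t>1$ and $\lambda \in B^*$, and its restriction to a unit ball $E \subset \Omega$ in a maximal flat.

The local bound for this restriction is $\|\psi|_E\|_2 \ll t^{3/4}$, by Theorem 1.2 of \cite{Ma2}. Marshall \cite{Ma3} lowered the exponent to $3/4-\delta$ for every $\delta<1/12000$, using the amplification method of Iwaniec and Sarnak \cite{IS} as he had adapted it to geodesics in \cite{Ma1}. His approach has since been developed in rank one \cite{Ho1,Ho2,HH}, but we know of no other proof for $SL_3$. We give a simpler one, which also yields a larger saving.

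\begin{theorem}
\label{main}
If $0<\delta<1/56$, then $\|\psi|_E\|_2 \le C t^{3/4-\delta}$, where $C$ depends only on $X$, $B^*$, $\Omega$ and $\delta$.
\end{theorem}

The argument of \cite{Ma3} has two analytic parts. Frequencies of $\psi|_E$ far from the Weyl orbit of $t\lambda$ are handled with the uniform asymptotics for spherical functions from \cite{Ma2}, and the other frequencies with a sequence of oscillatory integral estimates on $\ga\times\ga\times SO(3)$. We replace both parts by a bound for one explicit integral in two variables whose phase is convex. The harmonic analysis that we quote is classical and is stated in Section \ref{sec2}. We do not need the local bound, the spectral decomposition of $L^2(X)$, or the cuspidality of $\psi$.

\subsection{Outline of the proof}
\label{outline}

By duality and Weyl symmetry, it is enough to integrate $\psi$ along the flat against a function $\phi$ whose frequencies, before a cutoff is applied, lie in the positive chamber. Amplification bounds the square of this integral by a weighted sum of integrals $I(\phi,g)$ over Hecke translates $g$. Write $\kappa(g)=\max_{i\ne j}|g_{ij}|$. Our analytic estimate is
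\[
I(\phi,g) \ll t^{3/2}\,(1+t^{1/2}\kappa(g))^{-1/2}\log 2t .
\]
To prove it, we express $I(\phi,g)$ as an average of matrix coefficients $\langle \Phi,\pi_\nu(g)\Phi\rangle$, where $\Phi$ is a function on the flag manifold. The values of $\Phi$ are governed by the convex phase mentioned above, and this shows that its mass concentrates at the standard flag. The matrix coefficient is therefore small unless $g$ almost fixes that flag, which means that $g$ is almost upper triangular. The symmetry $g\mapsto g^T$ of biinvariant functions then shows that $g$ must be almost diagonal. This is done in Section \ref{sec5}. In Section \ref{sec4} we show that the almost diagonal Hecke translates commute, and hence are few.

Several ingredients come from earlier work. The duality argument, the integral $I(\phi,g)$ and the amplifier follow \cite{Ma3}. The principle that small integral elements near a torus generate a commutative algebra is due to Bourgain and Lindenstrauss \cite{BL} and to Silberman and Venkatesh \cite{SV}, and the subsequent count by ideals and units is as in \cite{Ma3}. Reznikov \cite{Re} used explicit principal series vectors to study geodesic restrictions, and the decay of matrix coefficients of localised vectors is a theme of \cite{NV}. Our phase is the Iwasawa projection along a flat, whose critical points were studied for general groups by Michels \cite{Mi}. The use of the transpose is Gelfand's trick.

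\section{Notation}
\label{sec2}

Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $X$, $B^*$, $\Omega$, $\epsilon$, and the functions $b$ and $h$ fixed in Section \ref{sec4}. Euclidean norms of vectors and matrices are written $\|\cdot\|$.

\subsection{Algebras and adelic groups}

Let $D$ be a central simple algebra of degree 3 over $\Q$, with reduced norm $\nr$ and a maximal order $R$. We fix an isomorphism $D\otimes\R\simeq M_3(\R)$, under which $R$ becomes a lattice. Let $\bG$ be the algebraic group $D^\times$ modulo its centre. The map $x\mapsto(\det x)^{-1/3}x$ identifies $\bG(\R)$ with $G=SL_3(\R)$. Put $K=SO(3)$.

Let $S_f$ be a finite set of primes including those that ramify in $D$, and identify $R_p=R\otimes\Z_p$ with $M_3(\Z_p)$ for $p\notin S_f$. Let $K_f=\prod K_p$ be a compact open subgroup of $\bG(\A_f)$ such that $K_p$ is contained in the image of $R_p^\times$, with equality for $p\notin S_f$. We take the Haar measures giving each $K_p$ mass 1. The space
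\[
X=\bG(\Q)\backslash\bG(\A)/KK_f
\]
is a finite union of congruence quotients $\Gamma\backslash S$.

\subsection{Lie groups and flags}

Let $\ga$ be the space of real diagonal matrices $H=\diag(H_1,H_2,H_3)$ of trace zero, and let $W$ be the Weyl group, whose elements we represent in $K$. We write $\nu\in\ga^*$ as $\nu(H)=\sum\nu_iH_i$ with $\sum\nu_i=0$, and put $\ga^*_+=\{\nu_1\ge\nu_2\ge\nu_3\}$. Spectral parameters are defined modulo $W$, so we may suppose that $B^*$ lies in the interior of $\ga_+^*$. Let $B_0^*$ be a compact neighbourhood of $B^*$ in that interior.

Let $P\subset G$ be the upper triangular subgroup, and let $M=P\cap K$. We give the flag manifold $\cF=P\backslash G=M\backslash K$ its $K$-invariant probability measure and a Riemannian distance $d$. Let $o\in\cF$ be the identity coset, and for $\theta\ge0$ put
\[
\cF_\theta=\{x\in\cF : d(x,o)\ge\theta\}.
\]
The elements of a compact subset of $G$ act on $\cF$, on the right, by uniformly bi-Lipschitz maps.

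\subsection{Hecke algebras}

For $p\notin S_f$, let $\cH_p$ be the convolution algebra of compactly supported $K_p$-biinvariant functions on $PGL_3(\Q_p)$. We extend these to $\bG(\A_f)$ by the characteristic functions of the other factors of $K_f$, and let them act by $f\psi(x)=\int\psi(xg)f(g)\,dg$. On all of our groups we set $f^*(g)=\overline{f(g^{-1})}$. Then $f^*$ acts as the adjoint of $f$, and
\begin{equation}
\label{conv}
(f_1*f_2^*)(g)=\int f_1(gx)\overline{f_2(x)}\,dx .
\end{equation}

\subsection{Spherical functions}

For $\nu\in\ga^*$, the principal series $\pi_\nu$ is the action of $G$ by right translation on functions satisfying
\[
f(yg)=|y_{11}|^{1+i(\nu_1-\nu_2)}|y_{33}|^{-1-i(\nu_2-\nu_3)}f(g),\qquad y\in P.
\]
Restriction to $K$ makes it a unitary representation on $L^2(\cF)$. If $f$ vanishes outside $V\subset\cF$, then $\pi_\nu(g)f$ vanishes outside $Vg^{-1}$. With $e_1,e_2,e_3$ the standard row vectors and $g^{-T}$ the inverse transpose, the vector equal to 1 on $K$ is
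\begin{equation}
\label{xi}
\xi_\nu(g)=\|e_1g^{-T}\|^{-1-i(\nu_1-\nu_2)}\,\|e_3g\|^{-1-i(\nu_2-\nu_3)} .
\end{equation}
The spherical function is $\varphi_\nu(g)=\langle\pi_\nu(g)\xi_\nu,\xi_\nu\rangle$. For a $K$-biinvariant $k\in C_0^\infty(G)$ we put $\widehat k(\nu)=\int_G k(g)\varphi_\nu(g)\,dg$, so that $k*k^*$ has transform $|\widehat k|^2$ on $\ga^*$.

We use two classical theorems, both in Chapter IV, \S7 of \cite{He}. The Paley-Wiener theorem says that the Fourier transform of a $W$-invariant smooth function supported in the unit ball of $\ga$ equals $\widehat k$ for a biinvariant $k\in C_0^\infty(G)$ supported in $K\{e^H:\|H\|\le1\}K$. The inversion formula says that
\begin{equation}
\label{inversion}
k(g)=\int_{\ga_+^*}\widehat k(\nu)\,\overline{\varphi_\nu(g)}\,\beta(\nu)\,d\nu,
\end{equation}
where the Plancherel density satisfies $0\le\beta(\nu)\ll(1+\|\nu\|)^3$.

\subsection{Maass forms}

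We regard $\psi$ as a right $KK_f$-invariant unit vector in $L^2(\bG(\Q)\backslash\bG(\A))$. It is an eigenfunction of $\cH_p$ for all $p\notin S_f$, and the invariant differential operators have the same eigenvalues on it as on $\varphi_{t\lambda}$. By the uniqueness of spherical functions, every biinvariant $k\in C_0^\infty(G)$ satisfies
\begin{equation}
\label{selberg}
\int_G\psi(xg)k(g)\,dg=\widehat k(t\lambda)\psi(x).
\end{equation}

\section{Constructing the amplifier}
\label{sec3}

We need only the following properties of the amplifier at a prime.

\begin{lemma}
\label{amplifier}
For each $p\notin S_f$ there is $T_p\in\cH_p$ such that
\[
T_p\psi=\psi,\qquad \|T_p\|_\infty\ll p^{-1},\qquad \|T_p\|_2\ll1,\qquad \|T_p\|_1\ll p^2 .
\]
Moreover, if $p,q\notin S_f$ and $\gamma\in\bG(\Q)$ lies in the support of $T_p*T_q^*$, then $\gamma$ is represented by an $x\in R$ for which $\nr(x)$ is a positive divisor of $p^3q^3$.
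\end{lemma}

\begin{proof}
Let $\tau$ be the characteristic function of $K_p\diag(p,1,1)K_p$. Its mass is $m=p^2+p+1$, the number of sublattices of index $p$ in $\Lambda=\Z_p^3$. An element of the support of $\tau*\tau^*$ has a representative $g$ with unit determinant, and $(\tau*\tau^*)(g)$ counts the lattices that have index $p$ in both $\Lambda$ and $g\Lambda$. When $g\Lambda\neq\Lambda$, the only candidate is $\Lambda\cap g\Lambda$. Hence $\sigma=\tau*\tau^*-m1_{K_p}$ is the characteristic function of a set of mass $m^2-m$.

If $\tau\psi=a\psi$, then $\sigma\psi=(|a|^2-m)\psi$. Take $T_p=\tau/a$ when $|a|^2\ge m/2$, and $T_p=\sigma/(|a|^2-m)$ otherwise. The first four assertions follow in either case.

The supports of $\tau$, $\tau^*$ and $\sigma=\sigma^*$ are represented by integral matrices whose determinants have valuation 1, 2 and 3 respectively. So at every prime $l$, the element $\gamma$ has a representative $y\in R_l$ whose reduced norm divides $p^3q^3$ in $\Z_l$. Let $x$ be the primitive element of $R$ of positive reduced norm that represents $\gamma$. Primitivity gives $y\in\Z_lx$, and so $\nr(x)$ divides $p^3q^3$.
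\end{proof}

\section{Amplification along flats}
\label{sec4}

We may suppose that $E$ lies in the identity component of $X$. Indeed, each of the finitely many other components is reached by translating $\psi$ by a fixed $g_f\in\bG(\A_f)$, after which we replace $K_f$ by $K_f\cap g_fK_fg_f^{-1}$ and enlarge $S_f$. Then $E$ is the image of a fixed ball about $0\in\ga$ under $H\mapsto g_0e^H$, where $g_0$ lies in a compact set $\Omega_0=\Omega_0K\subset G$ depending only on $\Omega$.

Fix a radial function $0\le b\in C_0^\infty(\ga)$ with $b*b\ge1$ on this ball. Call $\phi$ \emph{admissible} if
\begin{equation}
\label{admissible}
\phi(H)=(b*b)(H)\int_{\ga^*}c(\mu)e^{-i\mu(H)}\,d\mu
\end{equation}
for some $c\in C_0^\infty(\ga^*)$ with $\supp(c)\subset\ga^*_+$ and $\|c\|_2=1$.

\begin{prop}
\label{period}
For $g_0\in\Omega_0$, admissible $\phi$, and $\epsilon>0$, we have
\[
\cP(\phi):=\int_\ga\phi(H)\psi(g_0e^H)\,dH\ll t^{3/4-1/56+\epsilon}.
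\]
\end{prop}

This implies Theorem \ref{main}. The supremum of $|\cP(\phi)|$ over admissible $\phi$ is the $L^2$ norm on $\ga_+^*$ of the Fourier transform of $(b*b)(H)\psi(g_0e^H)$. Replacing $g_0$ by $g_0w$ for $w\in W$ gives the same bound on the other five chambers, and Plancherel's theorem then bounds $\|\psi|_E\|_2$.

We turn to the proof of the proposition. Fix a function $h\ge0$ on $\ga^*$, with $h(0)=1$, that is the Fourier transform of a smooth function supported in the unit ball. Let $k_t^0$ be the biinvariant function with transform
\[
h_t(\nu)=\sum_{w\in W}h(w\nu-t\lambda),
\]
and let $k_t=k_t^0*(k_t^0)^*$. Thus $\widehat{k_t}=h_t^2$ and $h_t(t\lambda)\ge1$. Put
\[
I(\phi,g)=\iint_{\ga\times\ga}\phi(H)\overline{\phi(H')}\,k_t(e^{-H}ge^{H'})\,dH\,dH' .
\]
This vanishes for $g$ outside a compact set $\cC=\cC^T\subset G$ that does not depend on $t$, $\lambda$ or the admissible function $\phi$.

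Let $p_0$ be the least prime outside $S_f$, and set
\[
L=p_0t^{1/28},\qquad \cT=\sum_{p\le L,\ p\notin S_f}T_p .
\]
Then $\cT\psi=\ell\psi$, where $\ell\gg L/\log L$ is the number of terms in the sum.

\begin{lemma}
\label{amplemma}
The integral $\cP(\phi)$ satisfies
\begin{equation}
\label{ampineq}
\ell^2|\cP(\phi)|^2\le\sum_{\gamma\in\bG(\Q)}(\cT*\cT^*)(\gamma)\,I(\phi,g_0^{-1}\gamma g_0).
\end{equation}
\end{lemma}

\begin{proof}
Define a compactly supported function on $\bG(\A)$ by
\[
f(x)=\cT(x_f)\int_\ga\phi(H)k_t^0(e^{-H}g_0^{-1}x_\infty)\,dH .
\]
By (\ref{selberg}),
\[
\ell\,h_t(t\lambda)\cP(\phi)=\int_{\bG(\A)}\psi(x)f(x)\,dx=\int_{\bG(\Q)\backslash\bG(\A)}\psi(x)\sum_{\gamma\in\bG(\Q)}f(\gamma x)\,dx .
\]
Apply Cauchy-Schwarz. The squared norm of $\sum_\gamma f(\gamma x)$ unfolds to $\sum_\gamma\int_{\bG(\A)}f(\gamma x)\overline{f(x)}\,dx$, and by (\ref{conv}) this is the right side of (\ref{ampineq}).
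\end{proof}

Two estimates control this sum. The first is proved in Section \ref{sec5}. Recall that $\kappa(g)=\max_{i\neq j}|g_{ij}|$.

\begin{prop}
\label{Ibound}
For admissible $\phi$ and $g\in\cC$, we have
\[
I(\phi,g)\ll t^{3/2}\,(1+t^{1/2}\kappa(g))^{-1/2}\log2t .
\]
\end{prop}

The second counts the terms with $\kappa$ small. When $D$ is split, the algebra that they generate need not be a field, and the proof allows for this.

\begin{prop}
\label{returns}
There is a constant $0<\eta<1$ such that, for all $g_0\in\Omega_0$ and integers $n\ge1$, the set
\[
\cL=\{x\in R:\ \nr(x)=n,\ \ g=n^{-1/3}g_0^{-1}xg_0\in\cC,\ \ \kappa(g)\le\eta n^{-2/3}\}
\]
has $O(n^\epsilon)$ elements.
\end{prop}

\begin{proof}
Write $x'=g_0^{-1}xg_0$. As $R$ is a lattice and $\Omega_0$ is compact, $\|z'\|\gg1$ for all nonzero $z\in R$. If $x\in\cL$, then $x'$ has diagonal entries $O(n^{1/3})$ and off-diagonal entries $O(\eta n^{-1/3})$. For $x,y\in\cL$ we get $[x',y']=O(\eta)$, and so $[x,y]=0$ if $\eta$ is small. Likewise, if $z=x-y$ is nilpotent then
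\[
0=\tr(z'^2)=\sum_i(z'_{ii})^2+O(\eta^2).
\]
The entries of $z'$ are real, so $z'=O(\eta)$, and $x=y$ if $\eta$ is small.

It follows that $\cL$ generates a commutative $\Q$-algebra $\cA\subset D$ and injects into the quotient $\cA_0$ of $\cA$ by its nilradical. This quotient is a product of number fields. Its homomorphisms to $\C$ are the joint eigenvalues of $\cA$ on $\C^3$, so it has degree at most 3. Let $\cO$ be its ring of integers.

The characteristic polynomial of $x\in\cL$ has integer coefficients and constant term $-n$, so the image of $x$ lies in $\cO$ and divides $n$. If $p^a$ exactly divides $n$ and $p\cO=\prod\mathfrak p_i^{r_i}$, then $\sum r_i\le3$, and $p^a\cO$ has $\prod(ar_i+1)\le(a+1)^3$ ideal divisors. By the divisor bound, there are $O(n^\epsilon)$ possibilities for $x\cO$.

Finally, all eigenvalues of $x$ have absolute value $\asymp n^{1/3}$, because $\cC$ is compact in $G$. Two elements of $\cL$ that generate the same ideal therefore differ by a unit of $\cO$ with bounded conjugates. Only finitely many algebraic integers of degree at most 3 have conjugates below a given bound, so there are $O(1)$ such units, uniformly in $\cA_0$.
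\end{proof}

\begin{proof}[Proof of Proposition \ref{period}]
In (\ref{ampineq}) we need only consider $\gamma$ with $g=g_0^{-1}\gamma g_0\in\cC$. Suppose first that $\kappa(g)\le\eta L^{-4}$, and expand $\cT*\cT^*=\sum_{p,q}T_p*T_q^*$. There are at most 16 divisors $n$ of $p^3q^3$, and each has $n^{2/3}\le L^4$. By Lemma \ref{amplifier} and Proposition \ref{returns}, the support of $T_p*T_q^*$ contains $O(L^\epsilon)$ of these $\gamma$. We have $\|T_p*T_p^*\|_\infty\le\|T_p\|_2^2\ll1$, while $\|T_p*T_q^*\|_\infty=\|T_p\|_\infty\|T_q\|_\infty\ll1/pq$ for $p\ne q$. By Proposition \ref{Ibound}, these terms contribute
\[
\ll t^{3/2+\epsilon}\Big(L+\sum_{p,q\le L}\frac1{pq}\Big)\ll Lt^{3/2+\epsilon}.
\]

For the remaining $\gamma$, Proposition \ref{Ibound} gives $I(\phi,g)\ll L^2t^{5/4+\epsilon}$. Each coset of $K_f$ contains $O(1)$ of them, since the quotient of two lies in a fixed compact subset of $\bG(\A)$ and $\bG(\Q)$ is discrete. The sum of $|(\cT*\cT^*)(\gamma)|$ over these $\gamma$ is therefore $\ll\|\cT\|_1^2\ll L^6$. Altogether,
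\[
\ell^2|\cP(\phi)|^2\ll t^\epsilon\big(Lt^{3/2}+L^8t^{5/4}\big).
\]
As $L^7\asymp t^{1/4}$ and $\ell\gg L/\log L$, we obtain $|\cP(\phi)|^2\ll t^{3/2-1/28+2\epsilon}$.
\end{proof}

\section{Oscillatory integrals}
\label{sec5}

It remains to prove Proposition \ref{Ibound}. We start with the standard stationary phase bound for a convex phase, in a form that is uniform in the shape of the Hessian.

\begin{lemma}
\label{convex}
Let $Q$ be a quadratic form on $\ga$ with $Q(Y)\ge\|Y\|^2$, and let $a\in C_0^\infty(\ga)$ be supported in a compact convex set $U$. Suppose that a smooth real function $F$ satisfies
\[
\partial_Y^2F\ge C^{-1}Q(Y),\qquad |\partial_Y^nF|\le CQ(Y)^{n/2}\quad(n=2,3,4)
\]
on $U$, for all $Y\in\ga$. Then $\int_\ga a\,e^{-iF}\,dH\ll_C\|a\|_{C^3}(\det Q)^{-1/2}$.
\end{lemma}

\begin{proof}
The substitution $H\mapsto Q^{-1/2}H$ has Jacobian $(\det Q)^{-1/2}$ and does not enlarge the derivatives of $a$. We may therefore assume that $Q(Y)=\|Y\|^2$, provided that our bound is independent of $U$. By polarisation, all partial derivatives of $F$ of orders 2, 3 and 4 are now bounded on $U$. The operator
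\[
(1+\|\nabla F\|^2)^{-1}(1+i\nabla F\cdot\nabla)
\]
fixes $e^{-iF}$. Its coefficients, and their derivatives up to order 3, are $O((1+\|\nabla F\|)^{-1})$. Three integrations by parts bound the integral by a constant times
\[
\|a\|_{C^3}\int_U(1+\|\nabla F(H)\|)^{-3}\,dH .
\]
Let $H_0$ minimise $\|\nabla F\|$ on $U$. The lower bound on the Hessian gives
\[
\|H-H_0\|\ll\|\nabla F(H)-\nabla F(H_0)\|\le2\|\nabla F(H)\|
\]
for $H\in U$. Since $\dim\ga=2$, the last integral is $O(1)$.
\end{proof}

We apply this to the vectors
\[
\Phi_\mu=\int_\ga b(H)e^{-i\mu(H)}\,\pi_\nu(e^H)\xi_\nu\,dH\in L^2(\cF),
\]
to show that they concentrate at $o$. For $\theta\ge0$, write
\[
J(\theta)=t^{-3/2}(1+t^{1/2}\theta)^{-1}\log2t .
\]

\begin{lemma}
\label{onefreq}
If $\nu\in tB_0^*$, $\mu\in\ga_+^*$ and $\theta\ge0$, then $\|\Phi_\mu\|^2_{L^2(\cF_\theta)}\ll J(\theta)$.
\end{lemma}

\begin{proof}
Let $v$ and $u$ be the first and last rows of $k\in K$. This identifies $\cF$ with the set of pairs of orthogonal unit vectors, each taken up to sign. By (\ref{xi}) we have $\Phi_\mu(k)=\int a\,e^{-iF}dH$, where $a(H)=b(H)\|ve^{-H}\|^{-1}\|ue^H\|^{-1}$ has bounded derivatives and
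\[
F(H)=(\nu_1-\nu_2)\log\|ve^{-H}\|+(\nu_2-\nu_3)\log\|ue^H\|+\mu(H).
\]
Both $\nu_1-\nu_2$ and $\nu_2-\nu_3$ are positive and $\asymp t$. Differentiating twice gives
\[
\partial_Y^2\log\|ue^H\|=2\sum_{i<j}u_i^2u_j^2\,\frac{e^{2H_i+2H_j}}{\|ue^H\|^4}\,(Y_i-Y_j)^2,
\]
and the same formula holds with $v$ and $-H$ in place of $u$ and $H$. On a fixed ball containing $\supp(b)$, the fractions here are $\asymp1$ and have bounded derivatives. Put
\[
Q(Y)=\|Y\|^2+t\sum_{i<j}(u_i^2u_j^2+v_i^2v_j^2)(Y_i-Y_j)^2 .
\]
On that ball, $F_1=F+\|H\|^2$ satisfies $\partial_Y^2F_1\asymp Q(Y)$, and $\partial_Y^nF_1\ll Q(Y)\|Y\|^{n-2}\le Q(Y)^{n/2}$ for $n=3,4$. Lemma \ref{convex}, with phase $F_1$ and amplitude $ae^{i\|H\|^2}$, gives
\begin{equation}
\label{pointwise}
|\Phi_\mu(k)|^2\ll(\det Q)^{-1}.
\end{equation}

To integrate this, let $\cB\subset\cF$ be the set where $|u_1|,|u_2|\le|u_3|$ and $|v_2|\le|v_1|$. Its six translates $\cB w$, $w\in W$, cover $\cF$. On $\cB$ we have $u_3\ne0$, and orthogonality forces $v_1\neq0$. Hence $\cB$ is the cube $[-1,1]^3$ in the chart $\R^3\to\cF$ given by
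\[
u=u_3\,(z,y,1),\qquad v=v_1\,(1,x,-z-xy).
\]
The origin of this chart is $o$. On the cube, the measure is $\asymp dx\,dy\,dz$ and $|u_3|,|v_1|\gg1$, so
\[
Q(Y)\gg(1+tx^2)(Y_1-Y_2)^2+(1+ty^2)(Y_2-Y_3)^2+(1+tz^2)(Y_1-Y_3)^2 .
\]
Let $r\ge s$ be the two largest of $|x|,|y|,|z|$. Any two of the three linear forms $Y_i-Y_j$ above are independent, so $\det Q\gg(1+tr^2)(1+ts^2)$. The smallest coordinate ranges over an interval of length $2s$. Thus (\ref{pointwise}) gives, for every $\rho\ge0$,
\begin{equation}
\label{box}
\int_{\cB\cap\{r\ge\rho\}}|\Phi_\mu|^2\ll\int_\rho^\infty\frac{dr}{1+tr^2}\int_0^1\frac{s\,ds}{1+ts^2}\ll J(\rho).
\end{equation}
Since $r\gg\theta$ on $\cB\cap\cF_\theta$, this set contributes $O(J(\theta))$.

Now let $w\ne1$, and transport the coordinates to $\cB w$. As $w$ preserves the measure and $\det Q$, the bound (\ref{box}) holds there too. At the centre $k=w$ we have $\nabla F=\mu-w^{-1}\nu$. This has norm $\gg t$, because $\mu\in\ga_+^*$ while $w^{-1}\nu$ lies in another chamber, at distance $\gg t$ from its walls. Moving away from the centre changes $\nabla F$ by $O(tr)$ on $\supp(b)$. So there is a constant $\rho_0>0$ such that $\|\nabla F\|\gg t$ on $\supp(b)$ whenever $r<\rho_0$. The second derivatives of $F$ are $O(t)$, and one integration by parts gives $\Phi_\mu(k)\ll t^{-1}$ for these $k$. The whole of $\cB w$ therefore contributes $\ll t^{-2}+J(\rho_0)\ll t^{-2}\log2t$. This is $O(J(\theta))$, because $\cF_\theta$ is empty unless $\theta\ll1$.
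\end{proof}

The convolution $b*b$ in (\ref{admissible}) lets us pass from one frequency to all of them without loss.

\begin{lemma}
\label{allfreq}
Let $\phi$ be admissible, and put $\Phi=\int_\ga\phi(H)\pi_\nu(e^H)\xi_\nu\,dH$. If $\nu\in tB_0^*$ and $\theta\ge0$, then $\|\Phi\|^2_{L^2(\cF_\theta)}\ll J(\theta)$.
\end{lemma}

\begin{proof}
Expanding the convolution, we find
\[
\Phi=\int_\ga b(H)\,\pi_\nu(e^H)\Theta_H\,dH,\qquad\text{where}\quad\Theta_H=\int_{\ga^*_+}c(\mu)e^{-i\mu(H)}\Phi_\mu\,d\mu .
\]
The elements $e^H$ fix $o$, so there is a constant $C$ with $\cF_\theta e^H\subset\cF_{\theta/C}$ for all $H\in\supp(b)$. For these $H$, unitarity gives $\|\pi_\nu(e^H)\Theta_H\|_{L^2(\cF_\theta)}\le\|\Theta_H\|_{L^2(\cF_{\theta/C})}$. By Cauchy-Schwarz, followed by Plancherel's theorem in $H$ at each point of $\cF$,
\[
\|\Phi\|^2_{L^2(\cF_\theta)}\ll\int_\ga\|\Theta_H\|^2_{L^2(\cF_{\theta/C})}\,dH\ll\int_{\ga_+^*}|c(\mu)|^2\,\|\Phi_\mu\|^2_{L^2(\cF_{\theta/C})}\,d\mu .
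\]
This is $O(J(\theta))$ by Lemma \ref{onefreq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ibound}]
The Cartan decomposition shows that $k_t(x^T)=k_t(x)$. Substituting $(H,H')\mapsto(-H',-H)$, we get
\[
I(\phi,g)=I(\phi^*,g^T),\qquad \phi^*(H)=\overline{\phi(-H)} .
\]
The function $\phi^*$ is admissible, with $\overline c$ in place of $c$. We may therefore assume that $\kappa(g)$ is attained by an entry below the diagonal.

Write $g=yk$ with $y\in P$ and $k\in K$. After moving an element of $M$ from one factor to the other, we have $\|k-1\|\ll d(og,o)$. As $y$ is upper triangular and $\|y\|=\|g\|\ll1$,
\[
\kappa(g)\le\|g-y\|\ll d(og,o).
\]
Let $V=\cF\setminus\cF_\theta$. If $x$ and $xg$ both lie in $V$, then $d(og,o)\le d(og,xg)+d(xg,o)\ll\theta$. So if we take $\theta$ to be a sufficiently small constant multiple of $\kappa(g)$, the sets $V$ and $Vg^{-1}$ are disjoint. With $\Phi$ as in Lemma \ref{allfreq}, the vectors $1_V\Phi$ and $\pi_\nu(g)(1_V\Phi)$ are then orthogonal. For $\nu\in tB_0^*$, it follows that
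\begin{equation}
\label{coefficient}
|\langle\Phi,\pi_\nu(g)\Phi\rangle|\le2\|\Phi\|_{L^2(\cF)}\|\Phi\|_{L^2(\cF_\theta)}\ll t^{-3/2}(1+t^{1/2}\kappa(g))^{-1/2}\log2t .
\end{equation}

Finally, inserting (\ref{inversion}) in the definition of $I(\phi,g)$ gives
\[
I(\phi,g)=\int_{\ga_+^*}\langle\Phi,\pi_\nu(g)\Phi\rangle\,h_t(\nu)^2\beta(\nu)\,d\nu ,
\]
where $\Phi$ depends on $\nu$. On $\ga_+^*$ we have $\|w\nu-t\lambda\|\ge\|\nu-t\lambda\|$ for all $w\in W$, and hence $h_t(\nu)\ll(1+\|\nu-t\lambda\|)^{-3}$. The measure $h_t^2\beta\,d\nu$ therefore has total mass $O(t^3)$, and mass $O(1)$ outside $tB_0^*$, where $\|\nu-t\lambda\|\gg t$. We use (\ref{coefficient}) on $tB_0^*$, and the trivial bound $\|\Phi\|_{L^2(\cF)}\le\|\phi\|_1\ll1$ elsewhere. Since $\kappa(g)\ll1$ on $\cC$, the second contribution is absorbed by the first, and the proposition follows.
\end{proof}

\end{document}
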